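\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{{\cal D}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\bE}{\mathbf{E}}
\begin{document}
\title{Heat kernel for non--minimal operators on manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every holonomy group in Berger's list, all integrated heat kernel coefficients of non--minimal operators on differential forms are reduced to those of the Hodge Laplacian. The operators are polynomials in the invariant first order operators and invariant endomorphisms. Their leading symbol may be any invariant matrix of even order with spectrum in the right half-plane. Lower order terms are allowed and need not commute with it. The formulae of Gilkey, Branson and Fulling and of Alexandrov and Vassilevich are special cases.
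\end{abstract}

\section{Introduction}

Consider a closed connected Riemannian manifold $M$ of dimension $m\ge3$ whose Levi-Civita connection reduces to one of the groups
\[
H=SO(m),\ U(N),\ SU(N),\ Sp(N),\ Sp(N)Sp(1),\ G_2,\ Spin(7),\qquad N\ge2 .
\]
The actual holonomy may be smaller than $H$. If $H=Sp(N)Sp(1)$, the scalar curvature is a constant, which we call $s$. For all other groups we put $s=0$, whatever the curvature of $M$ is.

Let $V=\C^m$. An irreducible complex $H$-module will be called a \emph{type}, and a \emph{form type} if it occurs in $\Lambda=\Lambda^*V$. A module and its associated bundle are denoted by the same letter. The Hodge Laplacian $\Delta=d\delta+\delta d=\nabla^*\nabla+q(R)$ commutes with the $H$-invariant endomorphisms of $\Lambda$, so it defines an operator $\Delta_E$ on each form type $E$. A \emph{gradient} is an operator
\[
T=\gamma\circ\nabla:C^\infty(E)\to C^\infty(E'),\qquad \gamma\in\Hom_H(V\otimes E,E').
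\]
A \emph{word} is a product of gradients between form types; the empty word is the identity. An operator between finite sums of form types is \emph{admissible} if its matrix entries are linear combinations of words. Its degree is the maximal length of these words, and it is \emph{homogeneous} if all lengths are equal. Every polynomial in $d$, $\delta$ and invariant endomorphisms is admissible. On a K\"ahler manifold this includes all polynomials in $\partial,\bar\partial$, the Lefschetz operator $L$, their adjoints, and the projections onto $\Lambda^{p,q}$.

If $\cD$ has order $2r$ and the eigenvalues of its leading symbol have positive real parts, its heat kernel coefficients are defined by
\begin{equation}
\Tr e^{-t\cD}\sim(4\pi)^{-m/2}\sum_{n\ge0}a_n(\cD)\,t^{(n-m/2)/r},\qquad t\to0+ .
\end{equation}
Gilkey, Branson and Fulling \cite{GBF} expressed all $a_n$ of $a\,d\delta+b\,\delta d$ through those of $\Delta$. Alexandrov and Vassilevich \cite{AV} did this on K\"ahler manifolds for hermitian operators quadratic in $\partial,\bar\partial,\partial^*,\bar\partial^*$. An equivariant version is studied in \cite{Wang}. The proofs in \cite{GBF,AV} use a Hodge decomposition on whose summands $\cD$ is a multiple of $\Delta$. For general non-scalar symbols the lowest coefficients have been computed \cite{AB1,IM,Sauro}, and there is an algorithm which proceeds order by order in the curvature \cite{BKW}.

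Here we obtain all $a_n(\cD)$ for admissible operators of any even order and for all seven families of groups. Every invariant symbol belongs to such an operator. The Hodge decomposition is replaced by a single rule for rewriting words, which holds for all the groups.

Several ingredients have predecessors. Decomposing a symbol under the stabilizer of a covector is the idea of the discrete leading symbol of Avramidi and Branson \cite{AB2}. The commutation of gradients with $\Delta$ was studied by Semmelmann and Weingart \cite{SW}. Quadratic relations between gradients appear in the theory of Weitzenb\"ock formulae \cite{Homma,SWm}, where Casimir operators are the main tool, and in Bryant's tables for $G_2$ \cite{Bryant}. They are applied to quaternionic K\"ahler eigenspaces in \cite{HS}. Superalgebras acting on forms for special holonomy are described in \cite{LL}. For $H=U(N)$ our Lemma 5 is close to a result of Jakobson, Strohmaier and Zelditch \cite{JSZ}, who decomposed the eigenspaces of $\Delta$ under the K\"ahler superalgebra and found the leading asymptotics of the multiplicities. Ordering types by size is borrowed from the theory of lowest $K$-types \cite{Vogan}.

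Section 2 contains the rewriting rule. Homogeneous operators with $s=0$ are treated in Section 3, and the general case in Section 4. Section 5 makes the formulae explicit for each group. In the Appendix they are tested on a quaternionic K\"ahler example.

\section{First order operators on forms}

Put $H'=SU(N)$ if $H=U(N)$, $H'=Sp(N)$ if $H=Sp(N)Sp(1)$, and $H'=H$ otherwise. Let $X_a$ be a basis of its Lie algebra $\fh'$, orthonormal for a multiple of the trace form of $\mathfrak{so}(m)$. The Casimir operator $C=-\sum X_a^2$ acts on a type $E$ by a number $c(E)\ge0$. These numbers form a discrete set. On a tensor product,
\[
C_{12}=C_1+C_2+2\Omega_{12},\qquad \Omega_{12}=-\sum X_a\otimes X_a .
\]
If the factors have highest weights $\mu,\mu'$, then $\Omega_{12}\le(\mu,\mu')$. Equality holds exactly on the Cartan product, the summand of highest weight $\mu+\mu'$. For $H'=Sp(N)$ we normalize $c(\mu)=\sum_i\mu_i(\mu_i+2N+2-2i)$.

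We use two known results.

(A) \cite{Sal} Let $H\ne SO(m),U(N)$, and let $\theta$ be the highest root of $\fh'$. Then $M$ is Einstein and $R=sR_1+R_0$. Here $R_1$ is a fixed invariant tensor, and $R_0$ lies in the irreducible module $\cR_0\subset S^2\fh'$ of highest weight $2\theta$. The subgroup $SU(2)_\theta$ attached to $\theta$ acts on $\mathbb R^m$ as on $\C^2\oplus\mathbb R^{m-4}$.

(B) \cite[Theorem 3.1]{SW} For a gradient $T$, the commutator $\Delta T-T\Delta$ is a bundle map depending linearly and $H$-equivariantly on $\nabla R$.

The first three lemmas do not require compactness. The first is an application of (B) of the kind made in \cite{SW}; we include a proof.

\medskip
{\bf Lemma 1.} Gradients between form types commute with $\Delta$.

{\bf Proof.} For $SO(m)$ and $U(N)$, Weyl's first fundamental theorem shows that such a gradient is a sum of products of $d$ or $\delta$ with invariant endomorphisms. These commute with $\Delta$.

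For the other groups $\nabla R\in V\otimes\cR_0\subset V\otimes\fh'\otimes\fh'$. By the second Bianchi identity and the Einstein condition, its alternation and its trace in the first two factors $V\otimes\Lambda^2V$ vanish. So in these factors it lies in the top eigenspace of the operator $\Omega_{12}$ of $\mathfrak{so}(m)$. Since $[\fh'^\perp,\fh']\subset\fh'^\perp$, the operator $\Omega_{12}$ of $\fh'$ is the compression of that of $\mathfrak{so}(m)$ to $V\otimes\fh'$. Hence it too takes its largest value on $\nabla R$. This value is $(\varpi,\theta)$, where $\varpi$ is any highest weight of $V$. By symmetry the same holds for $\Omega_{13}$. Thus $\nabla R$ lies in $H'$-modules of highest weight $\varpi+2\theta$.

The coroot $\theta^\vee$ equals $5$ on such a weight. Its nonzero eigenvalues on $V$ are $1,1,-1,-1$, so its eigenvalues on $\End\Lambda$ are at most $4$. The map in (B) therefore annihilates $\nabla R$. $\Box$

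\medskip
Call $E$ and $E'$ \emph{adjacent} if $E'\subset V\otimes E$. This relation is symmetric.

\medskip
{\bf Lemma 2.} Let $E,E'$ be adjacent. If $E$ is a form type and $c(E')<c(E)$, then $E'$ is a form type. If $H'=Sp(N)$, any two adjacent types satisfy $|c(E')-c(E)|\ge3$.

{\bf Proof.} For $SO(m)$, the module $V\otimes\Lambda^k$ consists of $\Lambda^{k\pm1}$ and Cartan products, and the latter have larger $c$. For $U(N)$, the form types are those whose highest weight has entries in $\{1,0,-1\}$. An adjacent type differs by $\pm1$ in one entry. If it has an entry $\pm2$, it is the Cartan product of $E$ with $\Lambda^{1,0}$ or $\Lambda^{0,1}$ and has larger $c$. The case of $SU(N)$ follows by restriction.

For $Sp(N)$, the form types $E_{p,q}$ have Young diagrams with two columns of lengths $N\ge p\ge q\ge0$. For $Sp(N)Sp(1)$ they are
\begin{equation}
E_{p,q}\otimes h_l,\qquad 0\le l\le2N-p-q,\quad l\equiv p+q \pmod 2, \label{qk}
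\end{equation}
where $h_l=S^l\C^2$ (see \cite{SWv}). Adjacency adds or removes one box and, for $Sp(N)Sp(1)$, changes $l$ by one. Adding a box in row $i$ increases $c$ by $2\mu_i+2N+3-2i\ge3$. Removing a box preserves the stated conditions.

For $G_2$, the form types have dimensions $1,7,14,27$, with $c=0,6,12,14$ in a suitable normalization, and all other types have $c\ge21$. For $Spin(7)$, take $c=\mu_1(\mu_1+5)+\mu_2(\mu_2+3)+\mu_3(\mu_3+1)$. The form types, of dimensions $1,7,8,21,27,35,48$, are those with $\mu_1+\mu_2\le2$. They have $c\le14$, and all other types have $c\ge69/4$. $\Box$

\medskip
The next lemma is the rewriting rule. The point is that no curvature other than $s$ survives in it.

\medskip
{\bf Lemma 3.} Let $T:E\to E'$ and $T':E'\to E''$ be gradients between form types. Suppose that $c(E')\ge c_*=\max(c(E),c(E''))$. Then
\begin{equation}
T'T=\sum_iT_i'T_i+\alpha\Delta+\beta s, \label{rule}
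\end{equation}
where $T_i:E\to E_i$ and $T_i':E_i\to E''$ are gradients, and the $E_i$ are form types with $c(E_i)<c_*$. The constants $\alpha,\beta$ vanish unless $E=E''$. These constants and the maps defining $T_i,T_i'$ do not depend on $M$.

{\bf Proof.} \emph{Step 1.} This step is valid for arbitrary types $E,E''$. Let
\[
X=\Hom_H(V\otimes V\otimes E,E''),
\]
with the Hilbert--Schmidt product, and number the three factors $1,2,3$. Casimir operators act on $X$ by composition. The eigenspace of $C_{23}$ with eigenvalue $c$ is spanned by maps $\gamma_i'\circ(1\otimes\gamma_i)$ passing through types $E_i$ with $c(E_i)=c$. These $E_i$ are adjacent to both $E$ and $E''$.

We claim that $X$ is spanned by the eigenspaces with $c<c_*$, the maps skew in $1,2$, and the maps factoring through the contraction of $1$ with $2$. Suppose a unit vector $u$ is orthogonal to all of these. Then $u$ is symmetric and trace-free in $1,2$, and $\langle u,C_{23}u\rangle\ge c_*$. On $X$ we have $C_{123}=c(E'')$, which is equivalent to
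\[
C_{13}+C_{23}=c(E)+c(E'')-2\Omega_{12}.
\]
The symmetry of $u$ now gives
\begin{equation}
\langle u,C_{23}u\rangle=\tfrac12\big(c(E)+c(E'')\big)-\langle u,\Omega_{12}u\rangle\le c_*-\langle u,\Omega_{12}u\rangle . \label{ineq}
\end{equation}
If $H'\ne Sp(N)$, the trace-free square $S_0^2V$ is a sum of Cartan products of summands of $V$, and $\Omega_{12}>0$ on each. This is a contradiction. If $H'=Sp(N)$, then $S_0^2V$ consists of copies of $E_{1,1}$ and $E_{2,0}$, on which $\Omega_{12}=1$ and $-1$. So (\ref{ineq}) is at most $c_*+1$. But Lemma 2 gives $\langle u,C_{23}u\rangle\ge c_*+3$. The claim follows.

\emph{Step 2.} Write $T'T=\gamma'\circ(1\otimes\gamma)\circ\nabla^2$ and decompose $\gamma'\circ(1\otimes\gamma)$ by Step 1. The skew part gives a curvature term, and the contraction gives a multiple of $\Delta-q(R)$. Hence
\[
T'T=\sum_iT_i'T_i+\alpha\Delta+G(R),
\]
with a linear $H$-equivariant map $G$ independent of $M$. The $E_i$ are form types by Lemma 2. By Lemma 1 the bundle map $G(R)$ commutes with $\Delta$. The first order part of this commutator is $-2\sum_jG(\nabla_jR)\nabla_j$. So $G(\nabla_YR)=0$ for every vector $Y$ on every manifold with group $H$.

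For $SO(m)$ and $U(N)$, apply this to the product of a flat space with a surface of nonconstant curvature. It shows that $G$ annihilates $\pi\otimes\pi$, where $\pi$ is the area form of any plane, respectively any complex line. These tensors span all curvature tensors with group $H$, because sectional, respectively holomorphic sectional, curvatures determine $R$. Thus $G=0$.

For the other groups, use the product of a flat space with the Eguchi--Hanson space. Its holonomy is $SU(2)_\theta$ and $\nabla R\neq0$. Since $\cR_0$ is irreducible, $G(\cR_0)=0$. What remains is $sG(R_1)$, which has the form $\beta s$ by Schur's lemma. $\Box$

\medskip
Fix a unit vector $e\in\mathbb R^m$, and let $K\subset H$ be its stabilizer. Each group $H$ is transitive on the unit sphere, so an invariant homogeneous symbol is determined by its value at $e$. For a gradient this value is $\sigma(T)=i\gamma(e\otimes\cdot)$. Extend $\sigma$ multiplicatively to words. For an admissible $P$, let $\sigma(P)$ be the symbol of its part of top degree. It commutes with $K$.

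By a \emph{$\lambda$-module} we mean a family of finite-dimensional spaces $W^E$, one for each form type, on which the gradients act, linearly in $\gamma$, so that (\ref{rule}) holds and $\Delta$ acts as the number $\lambda$. For a sum $F$ of form types, $W^F$ is the corresponding direct sum. The basic example is $W_\lambda^E=\ker(\Delta_E-\lambda)$.

\medskip
{\bf Lemma 4.} Let $F,F'$ be sums of form types.

1. Every word is a combination of words from a fixed finite set, with coefficients polynomial in $\Delta$ and $s$. Degrees are preserved if $\Delta$ and $s$ are given degree two.

2. Every invariant homogeneous polynomial symbol $F\to F'$ is the symbol of a homogeneous admissible operator of the same degree. The values $\sigma(P)$ of these symbols span $\Hom_K(F,F')$.

3. Let $P$ be admissible on $F$, of degree at most $2k$. If $m$ is odd, assume that its words have even length. There are polynomials $p_E$ of degree at most $k$, depending only on $s$ and the expression for $P$, such that in every $\lambda$-module
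\begin{equation}
\tr(P|W^F)=\sum_Ep_E(\lambda)\dim W^E. \label{trace}
\end{equation}
If $s=0$ and $P$ is homogeneous of degree $2k$, each $p_E$ is a multiple of $\lambda^k$.

{\bf Proof.} A word passes through a sequence of types. Call an interior one a \emph{peak} if its value of $c$ is at least that of both neighbours. Applying (\ref{rule}) at a peak gives words which either are shorter by two, or have the same length and a smaller sum of the values of $c$. So this process terminates. Along a word without peaks, $c$ first strictly decreases, then stays constant for at most one step, and then strictly increases. There are finitely many form types, so such words have bounded length. This proves 1.

A symbol of degree $k$ from $E$ to $E'$ is an element of $\Hom_H(V^{\otimes k}\otimes E,E')$. Decomposing one factor at a time, we write it as a sum of products of symbols of gradients through arbitrary types. Step 1 of Lemma 3 removes the peaks, at the cost of factors $|\xi|^2$, the symbol of $\Delta$. In a product without peaks each type is reached from one of the two ends by steps which decrease $c$. It is therefore a form type by Lemma 2. This proves the first part of 2.

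Next, an element $A\in\Hom_K(F,F')$ defines the equivariant function $he\mapsto hAh^{-1}$ on the sphere. Approximate it uniformly by polynomials and average over $H$. The span of the $\sigma(P)$ is then dense in the finite-dimensional space $\Hom_K(F,F')$, hence equal to it.

Only closed words contribute to the trace in 3. A closed word of length at least two can be permuted cyclically, without changing its trace, so that a type with the largest $c$ becomes a peak. The same descent, with the types now arranged on a circle, ends with words of length zero or one. A closed word of length one requires $E\subset V\otimes E$, so $0$ must be a weight of $V$. This happens only for odd $m$, and then the parity assumption excludes such words. The empty words give (\ref{trace}), and the statements on degrees follow from the homogeneity of (\ref{rule}). $\Box$

\section{Homogeneous non--minimal operators}

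Let $\tau$ run over the irreducible $K$-modules occurring in $\Lambda$. Put $F_\tau=\Hom_K(\tau,F)$, and let $\sigma_\tau(P)$ be the map induced by $\sigma(P)$ on these spaces. The branching matrix is $B_{E\tau}=\dim E_\tau$. Choose any matrix $Z$ with $BZB=B$; explicit choices are given in Section 5. Define
\begin{equation}
w_E(\lambda)=\dim W_\lambda^E,\quad w_\tau(\lambda)=\sum_EZ_{\tau E}w_E(\lambda),\quad a_n(\tau)=\sum_EZ_{\tau E}\,a_n(\Delta_E).
\end{equation}

We need the following standard expansion \cite{EGV}. If $\phi$ is smooth on $[0,\infty)$ and decreases rapidly with all its derivatives, then as $\epsilon\to0+$
\begin{equation}
\sum_{\lambda\ge0}w_E(\lambda)\phi(\epsilon\lambda)\sim(4\pi)^{-m/2}\sum_{n\ge0}\hat\phi\big(\tfrac m2-n\big)\,a_n(\Delta_E)\,\epsilon^{n-m/2}. \label{sum}
\end{equation}
Here $\hat\phi(z)=\Gamma(z)^{-1}\int_0^\infty y^{z-1}\phi(y)\,dy$, continued to an entire function.

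\medskip
{\bf Lemma 5.} Let $s=0$. A homogeneous admissible operator of given degree is determined by its symbol. For each $\lambda>0$ there are integers $n_\tau(\lambda)\ge0$ and isomorphisms
\[
W_\lambda^E\cong\bigoplus_\tau E_\tau\otimes\C^{n_\tau(\lambda)}
\]
under which every homogeneous admissible $P$ of degree $k$ becomes $\bigoplus_\tau\lambda^{k/2}\sigma_\tau(P)\otimes1$.

{\bf Proof.} Let $\bE$ be the sum of all form types, each taken once. On the orthogonal complement of $\ker\Delta$ in $L^2(\bE)$ consider the operators $\Delta^{-k/2}P$, with $P$ homogeneous of degree $k$. By Lemma 1 they span a $*$-algebra $\cal A$, which is finite-dimensional by Lemma 4.1. Its elements are pseudodifferential operators of order zero. The principal symbol at $e$ is a homomorphism ${\cal A}\to\End_K\bE$, and it is onto by Lemma 4.2.

Suppose $\sigma(P)=0$. Then $A=\Delta^{-k/2}P$ is compact. The operator $A^*A$ satisfies a polynomial equation, so it has finite spectrum and hence finite rank. Thus $P$ has finite rank. A differential operator of finite rank is zero, as one sees by applying it to sections with disjoint supports. This proves the first statement.

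Any element of $\cal A$ can be written as $\Delta^{-k}P_0+\Delta^{-k-1/2}P_1$, with $P_0,P_1$ homogeneous of degrees $2k$ and $2k+1$. The two symbols have opposite parity in $\xi$. If their sum vanishes, both do, and $P_0=P_1=0$. Therefore
\[
{\cal A}\cong\End_K\bE=\bigoplus_\tau\End\bE_\tau .
\]
The space $W_\lambda^{\bE}$ is a module over this algebra, so it is a sum of copies of the $\bE_\tau$. $\Box$

\medskip
We can now prove the first main result.

\medskip
{\bf Theorem 1.} Let $s=0$, and let $\cD$ be a homogeneous admissible operator of degree $2r\ge 2$ on $F$. Assume that the eigenvalues of $\sigma(\cD)$ have positive real parts, and write $\sigma_\tau=\sigma_\tau(\cD)$. Then for all $t>0$
\begin{equation}
\Tr e^{-t\cD}=\dim\ker\Delta_F+\sum_\tau\sum_{\lambda>0}w_\tau(\lambda)\tr e^{-t\lambda^r\sigma_\tau}. \label{exact}
\end{equation}
For $z=\frac m2-n\ne0$,
\begin{equation}
a_n(\cD)=\frac{\Gamma(z/r)}{r\,\Gamma(z)}\sum_\tau\tr\big(\sigma_\tau^{-z/r}\big)\,a_n(\tau). \label{main1}
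\end{equation}
Principal powers are meant, and the ratio of gamma functions is defined by continuity. For even $m$, $a_{m/2}(\cD)=a_{m/2}(\Delta_F)$.

{\bf Proof.} The heat trace is the sum of the traces on the spaces $W_\lambda^F$. By Lemma 4.3 all positive powers of $\cD$ have zero trace on $W_0^F$. This gives the first term of (\ref{exact}).

Lemma 5 gives the remaining terms with $n_\tau$ in place of $w_\tau$. It also gives $w_E=\sum_\tau B_{E\tau}n_\tau$, so $BZB=B$ implies $\sum_\tau B_{E\tau}(w_\tau-n_\tau)=0$. Taking symbols in (\ref{rule}) shows that the spaces $E_\tau$ with the maps $\sigma_\tau(T)$ form a $1$-module. Hence (\ref{trace}) for $\cD^k$ reads $\tr\sigma_\tau^k=\sum_Ep_E(1)B_{E\tau}$. It follows that $\sum_\tau(w_\tau-n_\tau)\tr\sigma_\tau^k=0$ for all $k\ge0$, which proves (\ref{exact}).

Now include $\lambda=0$ in the double sum. The constant left outside the sum is then independent of $\cD$. Apply (\ref{sum}) with $\epsilon=t^{1/r}$ and $\phi(y)=e^{-\mu y^r}$, where $\mu$ is an eigenvalue of $\sigma_\tau$. Since
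\[
\hat\phi(z)=\frac{\Gamma(z/r)}{r\,\Gamma(z)}\,\mu^{-z/r},
\]
we obtain (\ref{main1}). Since $\hat\phi(0)=1$, the coefficient of $t^0$ is the same for all $\cD$, and so equals that for $\Delta_F$. $\Box$

\section{General non--minimal operators}

Now $s$ is arbitrary and $\cD$ may contain lower order terms, for example an invariant mass matrix. Its eigenvalues are then no longer proportional to powers of those of $\Delta$. The symbol has to be replaced by the action on plane waves in a model space.

\medskip
{\bf Lemma 6.} For each $\tau$ there are a constant $\chi_\tau$ and maps $b_\tau(T)$, independent of $M$, with the following property. For every $\nu\in\C$, the spaces $E_\tau$ with the maps
\[
T^\tau(\nu)=\nu\,\sigma_\tau(T)+\sqrt{-s}\;b_\tau(T)
\]
form a $\lambda$-module with $\lambda=\nu^2+\chi_\tau s$.

{\bf Proof.} For $s=0$ take symbols in (\ref{rule}). For $H=Sp(N)Sp(1)$ we use the principal series of $Sp(N,1)$, in the following concrete form.

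Consider quaternionic hyperbolic space with scalar curvature $-\kappa^2$. The solvable Iwasawa group $S$ determined by $e$ acts on it simply transitively, preserves the $H$-structure, and is normalized by $K$. Let $x:S\to\mathbb R$ be the homomorphism with $dx=e$. In a left-invariant frame and for constant $v$,
\[
\nabla_Y(e^{i\nu x}v)=e^{i\nu x}\big(i\nu\langle e,Y\rangle+\kappa\,{\sf A}(Y)\big)v .
\]
Here ${\sf A}:\mathbb R^m\to\fh$ is the connection form for $\kappa=1$, and it is $K$-equivariant. So a gradient acts on these sections by the $K$-equivariant map
\[
\nu\,\sigma(T)+\kappa\sum_j\gamma\big(e_j\otimes{\sf A}(e_j)\,\cdot\,\big).
\]
Lemmas 1 and 3 become polynomial identities in $(\nu,\kappa)$. They hold for $\kappa>0$, hence for all complex $\kappa$.

For $\kappa=0$ and $\nu\ne0$, these maps and the projections onto the types generate $\End_K\bE$, by Lemma 4.2. The same is then true for generic $(\nu,\kappa)$. Since $\Delta$ commutes with them, it acts on $\bE_\tau$ by a scalar. This scalar is a quadratic form in $(\nu,\kappa)$ with leading term $\nu^2$, so it can be written as $(\nu+b\kappa)^2-\chi_\tau\kappa^2$. Replace $\nu$ by $\nu-b\kappa$ and put $\kappa=\sqrt{-s}$. $\Box$

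\medskip
{\bf Lemma 7.} The numbers $v_E(\lambda)=w_E(\lambda)-\sum_\tau B_{E\tau}w_\tau(\lambda)$ vanish for all but finitely many $\lambda$.

{\bf Proof.} The rows of $1-BZ$ lie in the left kernel of $B$, which is spanned by integer vectors. Such a vector is a difference $F-F'$ of sums of form types which are isomorphic over $K$. By Lemma 4.2 an isomorphism has the form $\sum_k\sigma(P_k)$, with $P_k$ homogeneous of degree $k$. The operator $\sum_kP_k(1+\Delta)^{-k/2}$ is then elliptic, hence Fredholm, and it commutes with $\Delta$. So it maps $W_\lambda^F$ bijectively onto $W_\lambda^{F'}$ for all but finitely many $\lambda$. $\Box$

\medskip
Let $\cD^\tau(\nu)$ be the matrix obtained by substituting $T^\tau(\nu)$ for each gradient in $\cD$. Let $p_{kE}(\lambda)=\sum_lp_{kEl}\lambda^l$ be the polynomials in (\ref{trace}) for $P=\cD^k$. Both are found by finite-dimensional linear algebra.

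\medskip
{\bf Theorem 2.} Let $H$ be any of the seven groups, and let $\cD$ be admissible of degree $2r\ge2$ on $F$. Assume that the eigenvalues of $\sigma(\cD)$ have positive real parts. If $m$ is odd, assume also that all words in $\cD$ have even length. Then
\[
\Phi_\tau(\epsilon,y)=\tr\exp\Big(-\epsilon^r\,\cD^\tau\big(\sqrt{y/\epsilon-\chi_\tau s}\,\big)\Big)=\sum_{j\ge0}\epsilon^j\,\Phi_{\tau j}(y)
\]
is an entire function of $(\epsilon,y)$, and for all $n$
\begin{equation}
a_n(\cD)=\sum_\tau\sum_{j=0}^n\hat\Phi_{\tau j}\big(\tfrac m2-n+j\big)\,a_{n-j}(\tau)+I_n . \label{main2}
\end{equation}
Here $I_n=0$ unless $n=\frac m2+rk$ with an integer $k\ge0$, and in that case
\[
I_n=\sum_E\sum_{l=0}^{rk}(-1)^{k+l}\frac{l!}{k!}\,p_{kEl}\Big(a_{\frac m2+l}(\Delta_E)-\sum_\tau B_{E\tau}\,a_{\frac m2+l}(\tau)\Big).
\]
In particular, $a_n(\cD)$ is a linear combination of the $a_j(\Delta_E)$ with $j\le n$, and its coefficients depend on $M$ only through $s$.

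{\bf Proof.} Apply (\ref{trace}) to the modules of Lemma 6. With $\lambda=\nu^2+\chi_\tau s$ it gives
\[
\tr\cD^\tau(\nu)^k=\sum_Ep_{kE}(\lambda)B_{E\tau}.
\]
In particular these traces are even in $\nu$. Now apply (\ref{trace}) to $W_\lambda$, substitute $w_E=\sum_\tau B_{E\tau}w_\tau+v_E$, and sum the exponential series. With $t=\epsilon^r$ the result is
\begin{equation}
\tr(e^{-t\cD}|W_\lambda^F)=\sum_\tau w_\tau(\lambda)\Phi_\tau(\epsilon,\epsilon\lambda)+\sum_{k\ge0}\frac{(-t)^k}{k!}\sum_Ev_E(\lambda)p_{kE}(\lambda). \label{split}
\end{equation}
The last series is entire in $t$, being the difference of the other two terms.

Write $\cD^\tau(\nu)=\sum_{j=0}^{2r}A_j\nu^{2r-j}$, where $A_0=\sigma_\tau(\cD)$, and put $\eta=\epsilon^{1/2}\nu$. Then
\[
\Phi_\tau=\tr\exp\Big(-\sum_jA_j\,\epsilon^{j/2}\eta^{2r-j}\Big).
\]
This is entire in $(\epsilon^{1/2},\eta)$. It is even in $\eta$, and it is unchanged when both variables change sign. So it is entire in $\epsilon$ and $\eta^2=y-\chi_\tau s\epsilon$.

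Let $|\epsilon|\le1$, and let $y\to\infty$ within distance one of $[0,\infty)$. The eigenvalues of $\sum_jA_j\epsilon^{j/2}\eta^{2r-j}$ are $y^r(\mu+o(1))$, uniformly in $\epsilon$, where $\mu$ runs over the eigenvalues of $A_0$. Hence $\Phi_\tau=O(e^{-c|y|})$ in this region for some $c>0$. By Cauchy's estimates each $\Phi_{\tau j}$ decreases exponentially with all its derivatives, and for $y\ge0$ and $|\epsilon|\le\frac12$
\[
\Phi_\tau=\sum_{j<J}\epsilon^j\Phi_{\tau j}(y)+O(|\epsilon|^Je^{-cy}).
\]
Sum the first term on the right of (\ref{split}) over $\lambda$. The remainder contributes $O(\epsilon^{J-m/2})$, and (\ref{sum}) gives the double sum in (\ref{main2}).

By Lemma 7 only finitely many $\lambda$ contribute to the second term. Comparing the Taylor series of $\sum_\lambda v_E(\lambda)e^{-t\lambda}$ with its heat expansion, we find
\[
\sum_\lambda v_E(\lambda)\lambda^l=\frac{(-1)^l\,l!}{(4\pi)^{m/2}}\Big(a_{\frac m2+l}(\Delta_E)-\sum_\tau B_{E\tau}\,a_{\frac m2+l}(\tau)\Big)
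\]
for even $m$, and zero for odd $m$. Substitution in (\ref{split}) gives $I_n$. $\Box$

\section{Explicit formulae}

It remains to choose $Z$. If $\tau=\sum_EZ_{\tau E}E$ in the representation ring of $K$, then $ZB=1$. For odd $m$ some modules $\tau$ occur only in pairs, with equal columns in $B$. Assigning to each member half of the expression for the pair then gives $BZB=B$. Inverting the classical branching rules leads to the following list.

\medskip
\noindent$\bullet$ $H=SO(m)$, $K=SO(m-1)$:
\[
\Lambda^k\C^{m-1}=\sum_{l\le k}(-1)^{k-l}\Lambda^l,\qquad k\le\tfrac{m-1}2 .
\]

\noindent$\bullet$ $H=U(N)$, $K=U(N-1)$. Let $\Lambda_0^{p,q}$ and $\tau_{p,q}$ be the primitive $(p,q)$-forms on $\C^N$ and on $\C^{N-1}$. Then
\begin{gather*}
\Lambda_0^{p,q}=\tau_{p,q}+\tau_{p-1,q}+\tau_{p,q-1}+\tau_{p-1,q-1},\qquad p+q\le N,\\
\tau_{a,b}=\sum_{p\le a,\ q\le b}(-1)^{a+b-p-q}\Lambda_0^{p,q},\qquad a+b<N .
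\end{gather*}
Here $\tau_{a,b}=0$ if $a+b\ge N$ or an index is negative. For $SU(N)$ use the same expressions, keeping one pair $(a,b)$ for each isomorphism class.

\medskip
\noindent$\bullet$ $H=Sp(N)Sp(1)$, $K=Sp(N-1)Sp(1)$. Let $E'_{a,b}$ be the two-column modules of $Sp(N-1)$, and put $h_k=0$ for $k<0$. Then
\[
E'_{a,b}\,h_l=\sum_{p\le a,\ q\le\min(p,b)}(-1)^{a+b-p-q}E_{p,q}\,\big(h_{a-p}h_{b-q}-h_{a-q+1}h_{b-p-1}\big)\,h_l .
\]
This is the identity $sp_\mu(X+Y)=\sum_\zeta sp_\zeta(X)\,s_{\mu/\zeta}(Y)$ for universal symplectic characters \cite{KT}, taken at $X=\C^{2N}$, $Y=-h_1$ and expanded by the dual Jacobi--Trudi formula. Since $V=E'_{1,0}h_1+h_2+h_0$ over $K$, only $l\le2N-a-b$ occurs in $\Lambda$. Hence all terms on the right are form types by (\ref{qk}). For $Sp(N)$ put $l=0$ and replace each $h_k$ by its dimension.

\medskip
\noindent$\bullet$ $H=G_2$, $K=SU(3)$:
\[
{\bf 1}=\Lambda^0,\quad {\bf 3}+\bar{\bf 3}=\Lambda^1-\Lambda^0,\quad {\bf 8}=\Lambda^2_{14}-\Lambda^1+\Lambda^0,\quad {\bf 6}+\bar{\bf 6}=\Lambda^3_{27}-\Lambda^2_{14}-\Lambda^0 .
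\]

\noindent$\bullet$ $H=Spin(7)$, $K=G_2$:
\[
{\bf 1}=\Lambda^0,\quad {\bf 7}=\Lambda^2_7,\quad {\bf 14}=\Lambda^2_{21}-\Lambda^2_7,\quad {\bf 27}=\Lambda^4_{27}.
\]

For comparison with \cite{AV} we write out the second order K\"ahler case of Theorem 1. Let $\Delta_{p,q}$ be the Laplacian on $\Lambda^{p,q}$, and put
\[
A_n^{a,b}=\sum_{p\le a,\ q\le b}(-1)^{a+b-p-q}a_n(\Delta_{p,q}).
\]

{\bf Corollary.} Let $M$ be K\"ahler of complex dimension $N$, and let $\cD$ be as in Theorem 1 with $r=1$. Then for $n\ne N$
\[
a_n(\cD)=\sum_{a+b<N}\tr\big(\sigma_{\tau_{a,b}}^{\,n-N}\big)\big(A_n^{a,b}-A_n^{a-1,b-1}\big).
\]
On $k$-forms the matrices $\sigma_{\tau_{a,b}}$ have size at most two.

{\bf Proof.} Insert $\Lambda_0^{p,q}=\Lambda^{p,q}-\Lambda^{p-1,q-1}$ in the expression for $\tau_{a,b}$ and use (\ref{main1}). The module $\Lambda^k$ contains $\Lambda_0^{p,q}$ at most once, and only if $p+q\equiv k\pmod 2$. At most two of these summands contain $\tau_{a,b}$. $\Box$

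\medskip
For example, take $g_1\partial\partial^*+g_2\partial^*\partial+g_3\bar\partial\bar\partial^*+g_4\bar\partial^*\bar\partial$ on $\Lambda^{p,q}$. Its symbol is scalar on each of the four $K$-submodules $\Lambda^{p-i,q-j}\C^{N-1}$, $i,j\in\{0,1\}$. With $G_{ij}=(\frac12(g_i+g_j))^{n-N}$ we get
\[
a_n=G_{24}A_n^{p,q}+G_{14}A_n^{p-1,q}+G_{23}A_n^{p,q-1}+G_{13}A_n^{p-1,q-1}.
\]
This agrees with Lemmas 3 and 4 of \cite{AV}. (The formula displayed in Theorem 2 of the preprint omits the terms with $\Delta_{p,l}$, $l\le q-2$, and $\Delta_{k,q}$, $k\le p-2$.)

Already on $\Lambda^{1,1}$ with $N\ge3$, these operators give only three of the six linearly independent invariant second order symbols. The Corollary covers all six, including those of $\Delta LL^*$ and $i\partial\bar\partial L^*$, which do not commute.

\section{Conclusions}

The reduction of non--minimal heat kernel coefficients to those of the Hodge Laplacian holds for every group in Berger's list and every invariant leading symbol on forms with spectrum in the right half-plane. It comes from the quadratic relations (\ref{rule}), which determine traces on an eigenspace of $\Delta$ from dimensions alone. For homogeneous operators with $s=0$ the answer is the closed formula (\ref{main1}). Lower order terms and quaternionic K\"ahler curvature add the lower coefficients $a_j(\Delta_E)$, as in (\ref{main2}).

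The results concern integrated coefficients on closed manifolds. They do not cover non-parallel potentials or connections with torsion. In odd dimensions, words of odd length would also bring in traces of curl-type gradients $E\to E$, which we have not considered.

\section*{Appendix: A quaternionic K\"ahler check}

Let $H=Sp(N)Sp(1)$, so that $m=4N$. Let $\Pi$ be the projection onto the bundle $Q\subset\Lambda^2$ spanned by the three local K\"ahler forms. On $1$-forms consider
\[
\cD=\Delta+u\,T^*T,\qquad T=\Pi d,\quad u>0 .
\]
Since $c(Q)=0$, the sum in (\ref{rule}) is empty, and $TT^*=\alpha\Delta+\beta s$ on $Q$. Each K\"ahler form has squared norm $2N$, so the symbol gives $\alpha=1/2N$.

To find $\beta$, take a Killing $1$-form $\xi$ on $\mathbb HP^N$. It satisfies $\Delta\xi=\frac s{2N}\xi$ and $\nabla_Yd\xi=2R(\xi\wedge Y)$. The curvature operator equals $s/4(N+2)$ on $Q$, and $\sum_j\iota_{e_j}\Pi(e_j\wedge\xi)=\frac3{2N}\xi$. Therefore $T^*T\xi=\frac{3s}{4N(N+2)}\xi$. Evaluating $TT^*$ on $T\xi\neq0$ gives
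\[
\beta=\frac{N-1}{2N^2(N+2)} .
\]

Return to a general $M$. On corresponding eigenspaces of $\Delta$, the operators $T^*T$ and $TT^*$ have the same nonzero eigenvalues. With $\mu=1+u/2N$ it follows that
\[
\Tr e^{-t\cD}=\Tr e^{-t\Delta_{\Lambda^1}}-\Tr e^{-t\Delta_Q}+e^{-tu\beta s}\Tr e^{-t\mu\Delta_Q},
\]
and so
\begin{equation}
a_n(\cD)=a_n(\Delta_{\Lambda^1})-a_n(\Delta_Q)+\sum_{j=0}^n\frac{(-u\beta s)^j}{j!}\,\mu^{n-j-2N}a_{n-j}(\Delta_Q). \label{check}
\end{equation}

Now compare this with Theorem 2. Over $K$ the module $\Lambda^1$ has three irreducible summands, represented by $\Lambda^0$, $Q$ and $\Lambda^1-Q-\Lambda^0$. The corresponding functions $\Phi_\tau$ are $e^{-y}$, $e^{-\mu y-\epsilon u\beta s}$ and $e^{-y}$. One may take $p_{kE}=0$ except for $E=\Lambda^1$ and $E=Q$, and for these two types the bracket in $I_n$ vanishes. Thus (\ref{main2}) reproduces (\ref{check}).

For $s\ne0$ the term $j=1$ of $a_1(\cD)$ is nonzero, although $\cD$ is homogeneous. So the hypothesis $s=0$ cannot be dropped from Theorem 1.

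\end{document}
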